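\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Gill's theorems on Young permutation modules]{Elementary proofs of Gill's theorems on Young permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Young module; $p$-Kostka number; permutation module; symmetric group}
\subjclass[2020]{20C30}

\begin{document}
\begin{abstract}
We give short proofs of Gill's theorem that $p$-Kostka numbers do not change when both partitions are multiplied by $p$, and of his classification of the indecomposable Young permutation modules, including its statements about blocks. Each proof turns on a single sum whose terms cancel modulo $p$ by symmetry. We use no vertices, Schur algebras, algebraic groups or $p$-cores, and no previously computed $p$-Kostka numbers.
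\end{abstract}
\maketitle

Let $k$ be a field of characteristic $p>0$. Each partition $\lambda$ of a positive integer $r$ gives a Young permutation module $M^\lambda$ for the symmetric group $\mS_r$ over $k$. Its indecomposable summands are Young modules $Y^\mu$, and their multiplicities $[M^\lambda:Y^\mu]$ are called $p$-Kostka numbers. The purpose of this paper is to prove the two main theorems of Gill \cite{Gill} from first principles. The first compares multiplicities for $\mS_r$ and $\mS_{pr}$.

\begin{thm}[{\cite[Theorem 1]{Gill}}]\label{thm:scale}
For all partitions $\lambda$ and $\mu$ of $r$,
\[[M^{p\lambda}:Y^{p\mu}]=[M^\lambda:Y^\mu].\]
\end{thm}

Gill deduces this from the Brou\'e correspondence \cite{Broue} and the description of the vertices and Brauer quotients of Young modules \cite{Erdmann}. A second proof, indicated in \cite{Gill} and \cite[\S4.1]{Hemmer} and written out in \cite[\S1]{GLOW}, applies the Frobenius twist to the simple module $L(\mu)$ for a general linear group. That deduction takes only a few lines, but it presupposes highest weight theory and the theorem, obtained through Schur algebras, that $[M^\lambda:Y^\mu]$ is the dimension of the $\lambda$-weight space of $L(\mu)$ (see \cite{Donkin}). Hemmer \cite[\S4.1]{Hemmer} remarks that it is not evident how to extract from this a short proof within the symmetric group. We give such a proof in Section \ref{sec:red}, starting from the definition of $Y^\mu$. The two multiplicities are the ranks of two bilinear forms, and repeating a tabloid $p$ times matches one form with the other. The same calculation also gives Gill's reduction for lengthening the first row (Theorem \ref{thm:row}).

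The second theorem is the classification.

\begin{thm}[{\cite[Theorem 2]{Gill}}]\label{thm:class}
Let $\lambda$ be a partition of $r$.
\begin{enumerate}[(a)]
\item The module $M^\lambda$ is indecomposable in exactly the following cases:
\begin{itemize}
\item $\lambda=(r)$;
\item $p$ is odd, $p$ divides $r$, and $\lambda=(r-1,1)$;
\item $p=2$, $r$ is even, and $\lambda=(r-k_i,k_i)$ for some $1\leq i\leq n$. Here $2^n\leq r<2^{n+1}$, and $k_i$ is determined by $2^{i-1}\leq k_i<2^i$ and $k_i\equiv (r-2^n)/2 \pmod{2^{i-1}}$.
\end{itemize}
\item Suppose that $p$ is odd and $(p,r)\neq(3,3)$, or that $p=2$ and $r$ is odd. Then $M^\lambda$ has a summand outside the principal block exactly when it is decomposable.
\item Suppose that $p=2$ and $r$ is even. Then $M^\lambda$ has a summand outside the principal block exactly when $r\geq6$, $\lambda$ has three or more parts, and $\lambda\neq(r-2,1,1)$.
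\end{enumerate}
\end{thm}

The difficult case is that of two-part partitions in characteristic $2$. Gill settles it with Henke's formula for two-part $p$-Kostka numbers \cite{Henke}, which in turn rests on Klyachko's multiplicity formula. It can also be read off from the primitive idempotents of Doty, Erdmann and Henke \cite{DEH}, which are constructed from a presentation of the Schur algebra. The same endomorphism algebras are studied as adjacency algebras of Johnson schemes in \cite{Shimabukuro}. For odd $p$, the classification was recovered and extended to signed Young permutation modules in \cite{GLOW}.

In Section \ref{sec:indec} we settle the two-part case by squaring the adjacency matrices modulo $2$. One count shows either that every endomorphism has scalar square, or that one of these squares is a non-trivial idempotent. The closest earlier argument is in \cite[\S4]{DEH}, where the squares of certain canonical basis elements are shown to be idempotent by means of a general multiplication formula and a recursion on binary digits. With adjacency matrices neither is needed.

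For the statements about blocks we keep Gill's three test characters, but do without Nakayama's conjecture. The sum of the transpositions detects the summands outside the principal block. In the other direction, the indecomposability of the one module $M^{(r/2,r/2)}$ places all the remaining modules of part (c) in the principal block.

\section{Background}\label{sec:back}
Modules are finite-dimensional right modules, and maps are written on the right. We use the Krull--Schmidt theorem, and the fact that the composition factors of the reduction modulo $p$ of a lattice depend only on its ordinary character. For tableaux and tabloids we follow \cite{James}. We write $\lambda\vdash r$ if $\lambda$ is a partition of $r$, and $\trianglerighteq$ for the dominance order.

We record a $\lambda$-tabloid as the word whose $l$th letter is the number of the row containing $l$. Thus $M^\lambda$ has as a basis the set $W_\lambda$ of words in which each letter $i$ occurs $\lambda_i$ times. The group $\mS_r$ permutes the places, and the stabiliser of a word is a Young subgroup $\mS_\lambda$. A homomorphism $f:M^\mu\to M^\lambda$ is a matrix $(f(u,v))$ which is constant on the $\mS_r$-orbits of $W_\mu\times W_\lambda$. Two pairs lie in the same orbit precisely when they have the same numbers
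\begin{equation}\label{eq:orbit}
n_{ij}(u,v)=\#\{l: \text{the $l$th letters of $u$ and $v$ are $i$ and $j$ respectively}\}.
\end{equation}

Let $t$ be a $\mu$-tableau, with tabloid $\{t\}$ and signed column sum $\kappa_t$. Write its polytabloid as
\[e_t=\{t\}\kappa_t=\sum_{u\in W_\mu}\varepsilon_t(u)\,u,\]
so that $\varepsilon_t(u)\in\{0,1,-1\}$ and $\varepsilon_t(\{t\})=1$. It generates the Specht module $S^\mu$. We need the elementary fact that $M^\mu\kappa_t=ke_t$ (see \cite[4.7]{James}). It shows that every $h\in\End(M^\mu)$ satisfies
\[e_th=(\{t\}h)\kappa_t=\omega_\mu(h)e_t\]
for some scalar $\omega_\mu(h)$. This is the scalar by which $h$ acts on $S^\mu$, so $\omega_\mu:\End(M^\mu)\to k$ is an algebra homomorphism independent of $t$. Given a decomposition of $M^\mu$ into indecomposable summands, $\omega_\mu$ takes the value $1$ on exactly one of the projections. The corresponding summand contains $S^\mu$, and is by definition the Young module $Y^\mu$.

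In Section \ref{sec:indec} we use two classical facts from characteristic zero (see \cite[\S14]{James} and \cite[\S I.7 and its examples]{Macdonald}). Let $\xi^\lambda$ be the permutation character of $\mS_r$ on $W_\lambda$, and let $\chi^\mu$ be the irreducible character labelled by $\mu$.
\begin{enumerate}
\item[(F1)] If $\mu\trianglerighteq\lambda$, then $\chi^\mu$ is a constituent of $\xi^\lambda$. For $b\leq r/2$ we have $\xi^{(r-b,b)}=\sum_{j=0}^b\chi^{(r-j,j)}$.
\item[(F2)] In the representation affording $\chi^\mu$, the sum of all transpositions acts as the scalar $\sum(j-i)$, where $(i,j)$ runs over the nodes of the Young diagram of $\mu$.
\end{enumerate}

\section{Two reductions for $p$-Kostka numbers}\label{sec:red}
We begin with a standard consequence of the Krull--Schmidt theorem, specialised to Young modules. For $M=M^\lambda$, the form below plays the part of the contravariant form on a weight space of a Weyl module (compare \cite[Chapter 5]{Green}).

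\begin{lemma}\label{lem:rank}
For any $k\mS_r$-module $M$, the multiplicity $[M:Y^\mu]$ is the rank of the bilinear form
\[\Hom(M^\mu,M)\times\Hom(M,M^\mu)\to k,\qquad (f,g)\mapsto\omega_\mu(fg).\]
\end{lemma}
\begin{proof}
Let $\pi$ be the projection of $M^\mu$ onto its summand $Y=Y^\mu$. As $\omega_\mu(fg)=\omega_\mu(\pi fg\pi)$, the rank may be computed on $\Hom(Y,M)\times\Hom(M,Y)$. The algebra $\End(Y)$ is local and $\omega_\mu$ maps it onto $k$, with the radical as kernel. So a square matrix over $\End(Y)$ is invertible exactly when its image under $\omega_\mu$ is.

Now $Y^{\oplus m}$ is a summand of $M$ exactly when some composite $Y^{\oplus m}\to M\to Y^{\oplus m}$ is invertible. This means that there are $f_1,\dots,f_m:Y\to M$ and $g_1,\dots,g_m:M\to Y$ for which the matrix $(\omega_\mu(f_ig_j))$ is invertible, that is, that the form has rank at least $m$.
\end{proof}

By taking the coefficient of $w=\{t\}$ in $e_tfg$, we can write the form for $M=M^\lambda$ as
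\begin{equation}\label{eq:form}
\omega_\mu(fg)=\sum_{u\in W_\mu}\sum_{v\in W_\lambda}\varepsilon_t(u)\,f(u,v)\,g(v,w).
\end{equation}
If a $p$-group permutes the index set of a sum in $k$ without changing the terms, then only the fixed indices contribute, since every other orbit has length divisible by $p$. This observation, which underlies the Brauer homomorphism, is all that we retain from the method of \cite{Gill}.

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Write $u^p$ for the word $u$ repeated $p$ times. For homomorphisms $f:M^{p\mu}\to M^{p\lambda}$ and $g:M^{p\lambda}\to M^{p\mu}$, put
\[\bar f(u,v)=f(u^p,v^p),\qquad \bar g(v,u)=g(v^p,u^p)\qquad(u\in W_\mu,\ v\in W_\lambda).\]
Repetition multiplies the numbers \eqref{eq:orbit} by $p$, so it induces an injective map on orbits of pairs. Hence $f\mapsto\bar f$ and $g\mapsto\bar g$ are linear maps onto $\Hom(M^\mu,M^\lambda)$ and $\Hom(M^\lambda,M^\mu)$. By Lemma \ref{lem:rank}, it is therefore enough to show that $\omega_{p\mu}(fg)=\omega_\mu(\bar f\bar g)$.

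Take $p$ copies of a $\mu$-tableau $t$, increase their entries by $0,r,\dots,(p-1)r$ respectively, and arrange all their columns into a $p\mu$-tableau $T$. Put $w=\{t\}$. Then $\{T\}=w^p$, and $e_T$ is the product of $p$ copies of $e_t$ under concatenation of words. By \eqref{eq:form},
\[\omega_{p\mu}(fg)=\sum_{x\in W_{p\mu}}\sum_{y\in W_{p\lambda}}\varepsilon_T(x)\,f(x,y)\,g(y,w^p).\]
Let $\sigma\in\mS_{pr}$ be the cyclic shift by $r$ places. It has order $p$ and fixes both $e_T$ and $w^p$, so the terms are unchanged by $(x,y)\mapsto(x\sigma,y\sigma)$. The fixed pairs are the $(u^p,v^p)$ with $u\in W_\mu$ and $v\in W_\lambda$, and $\varepsilon_T(u^p)=\varepsilon_t(u)^p=\varepsilon_t(u)$ in $k$. Thus
\[\omega_{p\mu}(fg)=\sum_{u\in W_\mu}\sum_{v\in W_\lambda}\varepsilon_t(u)\,\bar f(u,v)\,\bar g(v,w)=\omega_\mu(\bar f\bar g).\qedhere\]
\end{proof}

Padding words, instead of repeating them, gives a second reduction. It is not needed in Section \ref{sec:indec}.

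\begin{thm}[{\cite[Theorem 14]{Gill}}]\label{thm:row}
Let $\lambda,\mu\vdash r$, and let $q$ be a power of $p$ with $q>\lambda_2$. Then $[M^{\lambda+(aq)}:Y^{\mu+(aq)}]=[M^\lambda:Y^\mu]$ for every positive integer $a$.
\end{thm}
\begin{proof}
By induction we may take $a=1$. Put $\bar f(u,v)=f(u1^q,v1^q)$ and $\bar g(v,u)=g(v1^q,u1^q)$. Appending $1^q$ merely adds $q$ to $n_{11}$, so these maps are again surjective on homomorphisms. Form $T$ by appending $r+1,\dots,r+q$ to the first row of $t$. Then $e_T=e_t1^q$, so
\[\omega_{\mu+(q)}(fg)=\sum_{u\in W_\mu}\sum_{y\in W_{\lambda+(q)}}\varepsilon_t(u)\,f(u1^q,y)\,g(y,w1^q).\]
The terms are unchanged by a cyclic shift of the last $q$ places of $y$. A fixed word ends in $q$ equal letters, and since $\lambda_2<q$ it has the form $v1^q$ with $v\in W_\lambda$. So the sum equals $\omega_\mu(\bar f\bar g)$, and Lemma \ref{lem:rank} applies.
\end{proof}

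\section{Indecomposability and blocks of Young permutation modules}\label{sec:indec}
Every $M^\lambda$ has a trivial submodule, and hence a non-zero component in the principal block. So if it also has a summand outside that block, it is decomposable. This disposes of most partitions.

\begin{lemma}\label{lem:outside}
In each of the following cases, $M^\lambda$ has a summand outside the principal block:
\begin{enumerate}[(a)]
\item $p$ does not divide $r$, and $\lambda\neq(r)$;
\item $p$ is odd and divides $r$, with $r\geq4$ and $\lambda\neq(r),(r-1,1)$;
\item $p=2$, $r\geq6$ is even, $\lambda$ has three or more parts, and $\lambda\neq(r-2,1,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=\sum_\tau(1-\tau)$, summed over the transpositions of $\mS_r$. This element is central and kills the trivial module. The centre of a block is a local algebra, so $\Delta$ acts nilpotently on every module in the principal block.

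In the three cases, take $\mu$ to be
\[(r-1,1),\qquad(r-2,2),\qquad(r-3,2,1)\]
respectively. Then $\mu\trianglerighteq\lambda$. By (F1) and (F2), the integer matrix of $\Delta$ on the basis $W_\lambda$ has the eigenvalue
\[r,\qquad 2(r-1),\qquad 3(r-1)\]
respectively. In each case this is prime to $p$. Reducing the characteristic polynomial modulo $p$, we see that $\Delta$ is not nilpotent on $M^\lambda$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $p$ divides $r$. Then $M^{(r-1,1)}$ is indecomposable. If $\lambda\vdash r$ has three or more parts and its last part is $1$, then $M^\lambda$ is decomposable.
\end{lemma}
\begin{proof}
The algebra $\End(M^{(r-1,1)})$ is spanned by the identity and the all-ones matrix $J$. It is local because $J^2=rJ=0$. For the second claim, delete the last part of $\lambda$ to obtain $\nu\vdash r-1$. Then $M^\nu$ is decomposable by Lemma \ref{lem:outside}(a), and $M^\lambda$ is induced from $M^\nu$.
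\end{proof}

We come to the main step.

\begin{prop}\label{prop:two}
Let $p=2$ and $a\geq b\geq1$. Let $q$ be the largest power of $2$ dividing $a-b$, with $q=\infty$ if $a=b$. Then $M^{(a,b)}$ is indecomposable if and only if $q>b$.
\end{prop}
\begin{proof}
View $M^{(a,b)}$ as the permutation module on the $b$-subsets of a set of size $a+b$. For $0\leq i\leq b$, let $A_i$ be the matrix whose $(X,Y)$-entry is $1$ if $|X\setminus Y|=i$, and $0$ otherwise. These matrices form a basis of $\End(M^{(a,b)})$, with $A_0=I$. The algebra consists of symmetric matrices, so it is commutative, and squaring is additive on it.

Fix $X$ and $Y$ with $|X\setminus Y|=d\geq1$. The coefficient of $A_d$ in $A_i^2$ counts the $b$-subsets $Z$ with $|X\setminus Z|=|Y\setminus Z|=i$. If such a $Z$ omits $s$ points of $X\setminus Y$, then it omits $i-s$ points of $X\cap Y$, contains $s'=d-s$ points of $Y\setminus X$, and contains $i-s'$ points outside $X\cup Y$. This gives the familiar intersection number
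\begin{equation}\label{eq:count}
\sum_{s+s'=d}\binom ds\binom d{s'}\binom{b-d}{i-s}\binom{a-d}{i-s'}.
\end{equation}
If $a$ is replaced by $b$, this sum becomes even: the terms $(s,s')$ and $(s',s)$ are then equal, and a term with $s=s'\geq1$ has the even factor $\binom{2s}{s}$.

The effect of this replacement is easily found. Over $\mathbb F_2$ we have $(1+x)^{a-b}=1+x^q+(\text{higher terms})$, to be read as $1$ if $a=b$. Multiplying by $(1+x)^{b-d}$ gives
\[\binom{a-d}{j}\equiv\binom{b-d}{j}+\delta_{jq}\pmod 2\qquad\text{for all } j\leq q.\]
So if $i<q$, no term of \eqref{eq:count} changes parity, and the sum is even. If $i=q$, only the term with $s'=0$ can change, and the sum is congruent to $\binom{b-d}{q-d}$. This is $1$ for $d=q$, and $0$ for $d>q$. Therefore
\begin{align}
A_i^2&\in kI&&\text{if } i<q,\label{eq:below}\\
A_q^2&\in A_q+\operatorname{span}(A_0,\dots,A_{q-1})&&\text{if } q\leq b.\label{eq:at}
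\end{align}

If $q>b$, then every endomorphism has scalar square by \eqref{eq:below}. The only idempotents are then $0$ and $I$, so $M^{(a,b)}$ is indecomposable.

If $q\leq b$, put $E=A_q^2$, which is not scalar by \eqref{eq:at}. Squaring \eqref{eq:at} and using \eqref{eq:below} shows that $E^2-E$ is scalar. This scalar is zero, because $E$ has entries in $\mathbb F_2$ and so multiplies the all-ones vector by $0$ or $1$. Thus $E$ is a non-trivial idempotent, and $M^{(a,b)}$ is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The trivial module $M^{(r)}$ is indecomposable. If $p$ does not divide $r$, then Lemma \ref{lem:outside}(a) applies to every other partition. If $p$ is odd and divides $r$, then $M^{(r-1,1)}$ is indecomposable by Lemma \ref{lem:small}, and Lemma \ref{lem:outside}(b) applies to all the remaining partitions except $(1^3)$ when $p=r=3$. In that case $M^{(1^3)}$ is decomposable by Lemma \ref{lem:small}. This proves part (b), and it proves part (a) unless $p=2$ and $r$ is even, which we assume from now on.

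The partitions with three or more parts which are not covered by Lemma \ref{lem:outside}(c) are $(r-2,1,1)$ and $(1^4)$. Both give decomposable modules, by Lemma \ref{lem:small}. Next let $\lambda=(r-b,b)$ with $1\leq b\leq r/2$, and choose $i$ with $2^{i-1}\leq b<2^i$, so that $1\leq i\leq n$. By Proposition \ref{prop:two},
\[M^\lambda\text{ is indecomposable}\iff 2^i\mid r-2b\iff b\equiv\frac{r-2^n}{2}\pmod{2^{i-1}}\iff b=k_i.\]
Every $k_i$ occurs as such a $b$, because $k_i\leq k_n=r/2$. This completes part (a).

For part (c), in view of Lemma \ref{lem:outside}(c), it remains to show that $M^\lambda$ lies in the principal block when $\lambda$ has at most two parts, or is $(r-2,1,1)$ or $(1^4)$. The module $M^{(r/2,r/2)}$ is indecomposable by Proposition \ref{prop:two}, so it lies in the principal block. By (F1), each $\xi^{(r-b,b)}$ is contained in $\xi^{(r/2,r/2)}$, so every composition factor of $M^{(r-b,b)}$ occurs in $M^{(r/2,r/2)}$. Hence $M^{(r-b,b)}$ lies in the principal block too.

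Finally, if $\lambda$ is $(r-2,1,1)$ or $(1^4)$, then $\mS_\lambda$ is normal in $\mS_{(r-2,2)}$ and the quotient is a $2$-group. The regular module of this quotient has only trivial composition factors. Inducing to $\mS_r$, we find that $M^\lambda$ is filtered by copies of $M^{(r-2,2)}$, and so lies in the principal block.
\end{proof}

\end{document}
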